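\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\Hp}{\mathcal{H}_{par}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tB}{\tilde{\mathcal{B}}}
\newcommand{\te}{\tilde{e}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ot}{\otimes}
\newcommand{\tl}{\triangleleft}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\bh}{\mathbf{h}}
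\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}

\title[Partial smash products without cocommutativity]{(Co)Homology of Partial Smash Products without Cocommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a symmetric partial action of an arbitrary Hopf algebra $\cH$ over a field on an algebra $A$, we construct spectral sequences which compute the Hochschild (co)homology of $A\#\cH$ from that of $A$ and the partial (co)homology of $\cH$. This removes the cocommutativity from a theorem of Dokuchaev and Jerez. The partial (co)homology is taken over an algebra which equals $\Hp$ when the antipode is bijective, and a counterexample shows that $\Hp$ itself does not work in general. For a bijective antipode the result holds over any commutative ring over which $\cH$ is flat. Neither flatness nor symmetry can be omitted. The sequences exist for a class of comodule algebras containing the twisted partial crossed products, the epsilon-strongly graded algebras and the flat Hopf--Galois extensions, and over a field the cohomological one is multiplicative.
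\end{abstract}

\maketitle

\section{Introduction}

Partial group actions came to algebra from the theory of $C^*$-algebras (see \cite{Exel}). Their Hopf version and the partial smash product $A\#\cH$ are due to Caenepeel and Janssen \cite{CJ}. Alves, Batista and Vercruysse \cite{ABV} studied the algebra $\Hp$ whose modules are the partial representations of a Hopf algebra $\cH$. They proved that, if the antipode is bijective, $\Hp$ is a Hopf algebroid with two anti-isomorphic base subalgebras, here denoted by $\cB$ and $\tB$.

The Hochschild cohomology of a partial skew group algebra was related to partial group cohomology by Alvares, Alves and Redondo \cite{AAR}. Their spectral sequence and its homological counterpart were extended to twisted partial group actions in \cite{DJtw} and to epsilon-strongly graded algebras in \cite{Jer}. For a symmetric partial action of a \emph{cocommutative} Hopf algebra which is projective over the ground ring $K$, Dokuchaev and Jerez \cite{DJ} obtained spectral sequences
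\begin{equation}\label{e:intro}
\begin{split}
E^2_{p,q}=H_p^{par}(\cH,H_q(A,M))&\Rightarrow H_{p+q}(A\#\cH,M),\\
E_2^{p,q}=H^p_{par}(\cH,H^q(A,M))&\Rightarrow H^{p+q}(A\#\cH,M),
\end{split}
\end{equation}
where the partial (co)homology is $\Tor^{\Hp}_\bullet(\cB,-)$, respectively $\Ext_{\Hp}^\bullet(\cB,-)$. For global actions no cocommutativity is needed: see \c{S}tefan \cite{St} for flat Hopf--Galois extensions and Guccione and Guccione \cite{GG} for crossed products. A weak Hopf version, in which the base algebra is semisimple, was given by Lu and Wang \cite{LW}. Multiplicative versions were obtained by Negron \cite{Ne} for smash products, and recently by Liu, Nie, Zhou and Zhu \cite{LNZZ} for faithfully flat Hopf--Galois extensions with bijective antipode. The aim of this article is to establish \eqref{e:intro} for all Hopf algebras over a field, together with the multiplicative structure, and to see which hypotheses are really needed.

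After fixing notation in Section~\ref{s:prelim}, we define in Section~\ref{s:partial} an algebra $\hH$, a homomorphism $\Hp\to\hH$ and the partial (co)homology
\[
H^{par}_\bullet(\cH,-)=\Tor^{\hH}_\bullet(\tB,-),\qquad H_{par}^\bullet(\cH,-)=\Ext_{\hH}^\bullet(\tB,-).
\]
If the antipode is bijective, then $\hH\cong\Hp$ (Proposition~\ref{p:iso}), and for cocommutative $\cH$ this is the definition of \cite{DJ}.

The argument of \cite{DJ} uses cocommutativity from the outset, to make every $A\#\cH$-bimodule a module over $\Hp$. We work instead with the single bimodule $\Lambda\ot_A\Lambda$, where $\Lambda=A\#\cH$. All that matters is that the Galois map $\Lambda\ot_A\Lambda\to\Lambda\ot\cH$ has a suitable left inverse. Extensions with this property, which we call \emph{epsilon-Galois}, are the subject of Section~\ref{s:galois}.

In Section~\ref{s:main} we obtain the two spectral sequences for epsilon-Galois extensions (Theorem~\ref{t:general}). Our main result, Theorem~\ref{t:main}, follows: \emph{the sequences \eqref{e:intro} exist for every symmetric partial action of every Hopf algebra over a field. Over a commutative ring they exist if $\cH$ is flat and either the antipode is bijective or $A$ is flat.} Theorem~\ref{t:general} also covers twisted partial crossed products by arbitrary Hopf algebras, as well as the settings of \cite{AAR,DJtw,Jer,St}.

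In Section~\ref{s:cup} we prove that over a field the cohomological sequence is multiplicative (Theorem~\ref{t:cup}). For Hopf--Galois extensions this needs only one-sided flatness, in place of the faithful flatness and the bijective antipode assumed in \cite{LNZZ}.

Finally, Section~\ref{s:sharp} contains three counterexamples. The first two show that the symmetry of the action and the flatness of $\cH$ cannot be omitted. The third (Theorem~\ref{t:counter}) shows that the literal extension of \cite{DJ} to all Hopf algebras, with $\Hp$ in place of $\hH$, is false already in degree zero.

\underline{Throughout}, $K$ is a commutative ring, algebras are unital, $\ot=\ot_K$, and $\cH$ is a Hopf $K$-algebra with antipode $S$ and counit $\varepsilon$. We write $\Delta(h)=h_1\ot h_2$ for the coproduct and $\rho(y)=y_0\ot y_1$ for a right coaction, omitting the summation signs.

\section{Preliminaries}\label{s:prelim}

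\subsection{Partial representations and partial actions}

The algebra $\Hp$ of \cite{ABV} is generated by symbols $[h]$, linear in $h\in\cH$, subject to
\begin{enumerate}[(PR1)]
\item $[1]=1$,
\item $[h][k_1][S(k_2)]=[hk_1][S(k_2)]$,
\item $[h_1][S(h_2)][k]=[h_1][S(h_2)k]$,
\item $[h][S(k_1)][k_2]=[hS(k_1)][k_2]$,
\item $[S(h_1)][h_2][k]=[S(h_1)][h_2k]$.
\end{enumerate}
The subalgebras $\cB$ and $\tB$ are generated by the elements $e_h=[h_1][S(h_2)]$ and $\te_h=[S(h_1)][h_2]$, respectively. Reversing products and applying $S$ takes (PR2), (PR3), (PR4), (PR5) to instances of (PR5), (PR4), (PR3), (PR2). Hence $\Hp$ has an anti-endomorphism $\cS$ with $\cS[h]=[S(h)]$, which is bijective if $S$ is.

A \emph{partial action} of $\cH$ on an algebra $A$ is a linear map $h\ot a\mapsto h\cdot a$ such that
\[
1\cdot a=a,\qquad h\cdot(ab)=(h_1\cdot a)(h_2\cdot b),\qquad h\cdot(k\cdot a)=(h_1\cdot1)(h_2k\cdot a).
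\]
It is \emph{symmetric} if also $h\cdot(k\cdot a)=(h_1k\cdot a)(h_2\cdot1)$. The product $(a\ot h)(b\ot k)=a(h_1\cdot b)\ot h_2k$ on $A\ot\cH$ is associative, and the \emph{partial smash product} is $A\#\cH=(A\ot\cH)(1\ot1)$. It contains $A$ and is spanned by the elements $a\gamma_h$, where $\gamma_h=(1\ot h)(1\ot1)$. It is a right comodule algebra with $\rho(a\gamma_h)=a\gamma_{h_1}\ot h_2$. For a symmetric action we have
\begin{equation}\label{e:smash}
\gamma_h\,a\,\gamma_k=(h_1\cdot a)\gamma_{h_2k},\qquad a\gamma_{S(h)}=\gamma_{S(h_1)}(h_2\cdot a).
\end{equation}
The first equality is the product rule. The second, noted in \cite{DJ}, holds because its right-hand side is $(S(h_2)\cdot(h_3\cdot a))\gamma_{S(h_1)}=a(S(h_2)\cdot1)\gamma_{S(h_1)}$.

\subsection{Hochschild (co)homology}

As in \cite{DJ}, we put $A^e=A\ot A^{op}$, $H_\bullet(A,M)=\Tor_\bullet^{A^e}(A,M)$ and $H^\bullet(A,M)=\Ext^\bullet_{A^e}(A,M)$. Thus $H^0(A,M)$ is the set $M^A$ of elements of $M$ commuting with $A$. For an extension of algebras $A\subseteq\Lambda$ we write
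\[
W=\Lambda\ot_A\Lambda .
\]
Let $Q_\bullet\to A$ be a projective bimodule resolution. We call the extension \emph{admissible} if $\Lambda\ot_AQ_\bullet\ot_A\Lambda\to W$ is exact. This complex is then a projective resolution over $\Lambda^e$, so that for all $\Lambda$-bimodules $M$
\begin{equation}\label{e:shapiro}
H_q(A,M)=\Tor_q^{\Lambda^e}(W,M),\qquad H^q(A,M)=\Ext^q_{\Lambda^e}(W,M).
\end{equation}
For $q=0$ these equalities hold for every extension.

\begin{lemma}\label{l:adm}
The extension is admissible if $\Lambda$ is flat over $A$ on both sides, or if $\Lambda$ is flat over $A$ on one side and $A$ is flat over $K$.
\end{lemma}

\begin{proof}
The first case is clear. In the second, suppose that $\Lambda$ is left flat. As $A$ is $K$-flat, $Q_\bullet\to A\to0$ is a bounded below exact complex of flat left $A$-modules. It therefore stays exact under $\Lambda\ot_A-$, and then under $-\ot_A\Lambda$. The other side is symmetric.
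\end{proof}

\section{Partial (co)homology of an arbitrary Hopf algebra}\label{s:partial}

By a \emph{right partial module algebra} we mean an algebra $C$ with a linear map $c\ot h\mapsto c\tl h$ such that $c\tl1=c$ and, writing $1_h=1\tl h$,
\begin{align}
(cc')\tl k&=(c\tl k_1)(c'\tl k_2),\label{e:R1}\\
(c\tl h)\tl k&=1_{k_1}(c\tl hk_2)=(c\tl hk_1)1_{k_2}.\label{e:R2}
\end{align}
For such a $C$ define a product on $C\ot\cH$ by
\[
(c\ot h)(c'\ot k)=c'(c\tl k_1)\ot hk_2 .
\]
It is associative, since both bracketings of $(c\ot h)(c'\ot k)(c''\ot l)$ equal $c''(c'\tl l_1)(c\tl k_1l_2)\ot hk_2l_3$, and $1\ot1$ is a right identity. So $\cD(C)=(1\ot1)(C\ot\cH)$ is a unital algebra, the opposite of a partial smash product by the bialgebra $\cH^{op}$. It is spanned by the elements $\br{c,h}=c1_{h_1}\ot h_2$, which satisfy
\begin{equation}\label{e:D}
\br{c,h}\br{c',k}=\br{c'(c\tl k_1),hk_2},\qquad \br{c1_{h_1},h_2}=\br{c,h}.
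\end{equation}
By \eqref{e:R1} and \eqref{e:R2}, $C$ is a right $\cD(C)$-module with $x\br{c,h}=c(x\tl h)$.

\begin{lemma}\label{l:theta}
There is an algebra homomorphism $\theta:\Hp\to\cD(C)$ with $\theta[h]=\br{1,h}$.
\end{lemma}

\begin{proof}
Write $\theta_h=\br{1,h}$. Then $\theta_1=1$ and $\theta_h\theta_k=\br{1_{k_1},hk_2}$. Hence
\begin{align*}
\theta_{hk_1}\theta_{S(k_2)}&=\br{1_{S(k)},h}=\theta_h\br{1_{S(k)},1},\\
\theta_{h_1}\theta_{S(h_2)k}&=\br{1_{S(h)k_1},k_2}=\br{1_{S(h)}\tl k_1,k_2}=\br{1_{S(h)},1}\theta_k .
\end{align*}
In particular $\theta_{k_1}\theta_{S(k_2)}=\br{1_{S(k)},1}$, and (PR2), (PR3) follow. For (PR4),
\[
\theta_h\theta_{S(k_1)}\theta_{k_2}=\br{1_{S(k_2)}\tl k_3,\,hS(k_1)k_4}=\br{1_{k_2},\,hS(k_1)k_3}=\theta_{hS(k_1)}\theta_{k_2}.
\]
Expanding $1_{S(h_1)}\tl h_2k$ in the two ways given by \eqref{e:R2}, we get $1_{h_2k_1}1_{S(h_1)h_3k_2}=1_{k_1}1_{hk_2}=1_h\tl k$. Therefore
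\begin{align*}
\theta_{S(h_1)}\theta_{h_2}\theta_k&=\br{1_{h_2}\tl k_1,\,S(h_1)h_3k_2}=\br{1_{h_3k_1}1_{S(h_2)h_4k_2},\,S(h_1)h_5k_3}\\
(\text{by \eqref{e:D}})\quad&=\br{1_{h_2k_1},\,S(h_1)h_3k_2}=\theta_{S(h_1)}\theta_{h_2k},
\end{align*}
which is (PR5).
\end{proof}

The next lemma rests on identities from \cite[Section 4]{ABV}. We prove them to make clear that $S^{-1}$ is not used.

\begin{lemma}\label{l:B}
The algebra $\tB$ commutes with every $e_k$, and it is a right partial module algebra with $b\tl k=[S(k_1)]b[k_2]$. For each right partial module algebra $C$ there is an algebra homomorphism $\iota:\tB\to C$ with $\iota(\te_h)=1_h$ and $\iota(b\tl k)=\iota(b)\tl k$.
\end{lemma}

\begin{proof}
By (PR4) and (PR5), $[k_1]\te_{hk_2}=[k_1S(k_2)S(h_1)][h_2k_3]=[S(h_1)][h_2k]=\te_h[k]$. This gives in turn
\[
\te_{hk_1}[S(k_2)]=[S(k_3)]\te_{hk_1S(k_2)}=[S(k)]\te_h,\qquad \te_he_k=[k_1]\te_{hk_2}[S(k_3)]=e_k\te_h .
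\]
Consequently, for $b=\te_{x^1}\cdots\te_{x^n}$ with $x^i\in\cH$,
\[
b\tl k=\te_{k_1}\te_{x^1k_2}\cdots\te_{x^nk_{n+1}}=\te_{x^1k_1}\cdots\te_{x^nk_n}\te_{k_{n+1}}\in\tB .
\]
Applying each of these two formulas twice gives \eqref{e:R2}. Since $[S(k_1)]e_{k_2}=[S(k)]$ by (PR2), we also have $(b\tl k_1)(b'\tl k_2)=[S(k_1)]be_{k_2}b'[k_3]=(bb')\tl k$.

By Lemma~\ref{l:theta}, $C$ is a right $\Hp$-module, and $\te_h$ acts on it by $c\mapsto(c\tl S(h_1))\tl h_2=c1_h$. So acting on $1\in C$ defines an algebra homomorphism $\iota:\tB\to C$ with $\iota(\te_h)=1_h$. It commutes with $\tl$ on $1$ and, by \eqref{e:R2}, on the generators. By \eqref{e:R1} it does so everywhere.
\end{proof}

\begin{definition}\label{d:partial}
Put $\hH=\cD(\tB)$. The \emph{partial homology} of $\cH$ with coefficients in a left $\hH$-module $Y$ and the \emph{partial cohomology} with coefficients in a right $\hH$-module $X$ are
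\[
H_\bullet^{par}(\cH,Y)=\Tor_\bullet^{\hH}(\tB,Y),\qquad H^\bullet_{par}(\cH,X)=\Ext^\bullet_{\hH}(\tB,X).
\]
\end{definition}

\begin{proposition}\label{p:iso}
If $S$ is bijective, then $\theta:\Hp\to\hH$ is an isomorphism.
\end{proposition}

\begin{proof}
It is surjective, because $\theta(e_k)=\br{\te_{S(k)},1}$ and $\br{b,h}=\theta[h]\br{b,1}$. Define $\psi:\tB\ot\cH\to\Hp$ by $\psi(b\ot h)=b[S(h)]$. By (PR3) and Lemma~\ref{l:B},
\[
\psi\big((b\ot h)\theta[k]\big)=[S(k_1)]b[k_2][S(k_3)S(h)]=[S(k_1)]be_{k_2}[S(h)]=[S(k)]\psi(b\ot h).
\]
Thus $\psi\theta=\cS$, which is injective.
\end{proof}

\begin{remark}\label{r:compare}
Let $S$ be bijective. Then $\cS$ maps $\cB$ onto $\tB$, and $\cS([h_1]b[S(h_2)])=\cS(b)\tl S(h)$. So if $X$ is made a left module through $\cS$, then $H^\bullet_{par}(\cH,X)=\Ext^\bullet_{\Hp}(\cB,X)$. If $\cH$ is cocommutative, then moreover $\te_h=e_{S(h)}$ and $\tB=\cB$. Hence Definition~\ref{d:partial} extends the definition in \cite[Section 5]{DJ}.
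\end{remark}

The elements $\br{b,1}$ form a subalgebra $R\cong\tB^{op}$ of $\hH$. Every right $\hH$-module is thus a left $\tB$-module by $bx=x\br{b,1}$. On $\tB$ this is left multiplication, and $\hH$ is the image of the $\tB$-linear idempotent $b\ot h\mapsto\br{b,h}$ of $\tB\ot\cH$.

\begin{lemma}\label{l:flat}
Let $\cH$ be flat over $K$ and let $P_\bullet\to\tB$ be a projective resolution of right $\hH$-modules. Then $N\ot_{\tB}P_\bullet\to N$ is a resolution for every right $\tB$-module $N$.
\end{lemma}

\begin{proof}
Being a direct summand of $\tB\ot\cH$, the module $\hH$ is $\tB$-flat. So $P_\bullet$ is a flat resolution of the free module $\tB$.
\end{proof}

\section{Epsilon-Galois extensions}\label{s:galois}

Let $\Lambda$ be a right $\cH$-comodule algebra and $A$ a subalgebra of its coinvariants. The Galois map is $\beta:W\to\Lambda\ot\cH$, $\beta(x\ot_Ay)=xy_0\ot y_1$.

\begin{definition}\label{d:galois}
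The extension $A\subseteq\Lambda$ is \emph{epsilon-Galois} if it is endowed with a linear map $\tau:\cH\to W$, written $\tau(h)=h^{[1]}\ot_Ah^{[2]}$, such that
\begin{enumerate}[(G1)]
\item $\tau(1)=1\ot_A1$,
\item $\tau(h)y=y_0\tau(hy_1)$ for all $y\in\Lambda$,
\item $h^{[1]}\ot_A(h^{[2]})_0\ot(h^{[2]})_1=\tau(h_1)\ot h_2$,
\item $(h^{[1]})_0\ot_Ah^{[2]}\ot(h^{[1]})_1=\tau(h_2)\ot S(h_1)$.
\end{enumerate}
\end{definition}

These are familiar properties of the translation map of a Hopf--Galois extension, with $h^{[1]}h^{[2]}=\varepsilon(h)1$ left out. The coaction is global, so the notion differs from the partial Hopf--Galois extensions of \cite{CJ}. By (G1) and (G2), $\tau(h)\in W^A$, and $\sigma(x\ot h)=x\tau(h)$ is a left inverse of $\beta$. Note also that the elements $y$ which satisfy (G2) for all $h$ form a subalgebra.

\begin{proposition}\label{p:smash}
For a symmetric partial action, $A\subseteq A\#\cH$ is epsilon-Galois with $\tau(h)=\gamma_{S(h_1)}\ot_A\gamma_{h_2}$. If $\cH$ is flat over $K$, then $A\#\cH$ is flat as a left $A$-module, and also as a right $A$-module when $S$ is bijective.
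\end{proposition}

\begin{proof}
Conditions (G1), (G3) and (G4) are immediate. By \eqref{e:smash}, $a\tau(h)=\gamma_{S(h_1)}\ot_A(h_2\cdot a)\gamma_{h_3}=\tau(h)a$ for $a\in A$, and
\begin{align*}
\gamma_{k_1}\tau(hk_2)&=\gamma_{k_1}\gamma_{S(k_2)S(h_1)}\ot_A\gamma_{h_2k_3}=(k_1\cdot1)\gamma_{S(h_1)}\ot_A\gamma_{h_2k_2}\\
&=\gamma_{S(h_1)}\ot_A(h_2\cdot(k_1\cdot1))\gamma_{h_3k_2}=\tau(h)(k_1\cdot1)\gamma_{k_2}=\tau(h)\gamma_k .
\end{align*}
This proves (G2). As a left module, $A\#\cH$ is a direct summand of $A\ot\cH$. If $S$ is bijective, define $g:A\ot\cH\to\cH\ot A$ by $g(a\ot S(h))=h_1\ot h_2\cdot a$. This map is right $A$-linear, since
\[
g\big((a\ot S(h))(a'\ot1)\big)=h_1\ot h_2\cdot\big(a(S(h_3)\cdot a')\big)=h_1\ot(h_2\cdot a)a' .
\]
By \eqref{e:smash}, its restriction to $A\#\cH$ is a section of $h\ot a\mapsto\gamma_{S(h)}a$. So $A\#\cH$ is a direct summand of the right module $\cH\ot A$.
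\end{proof}

\underline{For the rest of this section} $A\subseteq\Lambda$ is epsilon-Galois. For a $\Lambda$-bimodule $M$ and $m\in M^A$ put
\[
m\tl h=h^{[1]}mh^{[2]}\in M^A,\qquad 1_h=h^{[1]}h^{[2]}\in\Lambda^A .
\]
This is a partial form of the Miyashita--Ulbrich action, which also underlies \cite{St} and, for depth two extensions, \cite{KS}. It commutes with all bimodule maps.

\begin{lemma}\label{l:MU}
Let $M,N$ be $\Lambda$-bimodules, $m\in M^A$ and $n\in N^A$. Then
\begin{enumerate}[(i)]
\item $(m\ot_\Lambda n)\tl k=(m\tl k_1)\ot_\Lambda(n\tl k_2)$,
\item $(m\tl h)\tl k=1_{k_1}(m\tl hk_2)=(m\tl hk_1)1_{k_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying the bimodule map $x\ot_Ay\mapsto xmy$ to (G2), we obtain
\begin{equation}\label{e:move}
(m\tl h)y=y_0(m\tl hy_1).
\end{equation}
Hence the left-hand sides of (i) and (ii) are, respectively,
\[
k^{[1]}m(k^{[2]})_0\ot_\Lambda\big(n\tl(k^{[2]})_1\big)\quad\text{and}\quad k^{[1]}(k^{[2]})_0\big(m\tl h(k^{[2]})_1\big).
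\]
Now (G3) gives (i) and the first equality of (ii). By (G3) and (G4), $\rho(1_k)=1_{k_2}\ot S(k_1)k_3$. So \eqref{e:move} yields $(m\tl hk_1)1_{k_2}=1_{k_3}(m\tl hk_1S(k_2)k_4)=1_{k_1}(m\tl hk_2)$.
\end{proof}

In particular $\Lambda^A$ is a right partial module algebra, and Lemma~\ref{l:B} provides $\iota:\tB\to\Lambda^A$. By Lemma~\ref{l:MU},
\[
\iota(b')\big((\iota(b)(m\tl h))\tl k\big)=\iota\big(b'(b\tl k_1)\big)(m\tl hk_2).
\]
Thus $m\br{b,h}=\iota(b)(m\tl h)$ makes $M^A=\Hom_{\Lambda^e}(W,M)$ a right $\hH$-module, naturally in $M$. Equivalently, $\hH$ acts on $W$ from the left by the bimodule endomorphisms
\begin{equation}\label{e:actW}
\br{b,h}(x\ot_Ay)=x\,\iota(b)\tau(h)\,y .
\end{equation}
We regard $\Lambda$ as a right $\tB$-module through $\iota$. This action commutes with right multiplication by $A$.

\begin{proposition}\label{p:key}
For every right $\hH$-module $X$ the map
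\[
\Lambda\ot_{\tB}X\to X\ot_{\hH}W,\qquad x\ot\xi\mapsto\xi\ot(x\ot_A1),
\]
is a natural isomorphism of $(\Lambda,A)$-bimodules. Moreover, $\tB\ot_{\hH}W\cong\Lambda$ as $\Lambda$-bimodules.
\end{proposition}

\begin{proof}
The map is well defined by \eqref{e:actW} with $h=1$, and it is clearly $(\Lambda,A)$-linear. Both sides preserve direct sums and cokernels, so we may assume $X=\hH$. By (G3), $\beta\sigma(x\ot h)=x1_{h_1}\ot h_2$. So $\beta\sigma$ is obtained by applying $\Lambda\ot_{\tB}-$ to the idempotent of $\tB\ot\cH$ whose image is $\hH$. This identifies $\Lambda\ot_{\tB}\hH$ with the image of $\beta\sigma$, and our map with the restriction of $\sigma$ to this image. The restriction is bijective because $\sigma\beta=\mathrm{id}$.

By \eqref{e:actW} and the equivariance of $\iota$, the rule $b\ot(x\ot_Ay)\mapsto x\iota(b)y$ defines a $\Lambda$-bimodule map $\tB\ot_{\hH}W\to\Lambda$. It is a left inverse of the above isomorphism for $X=\tB$, and so it is bijective.
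\end{proof}

\section{(Co)homology of the partial smash product}\label{s:main}

For an admissible epsilon-Galois extension, \eqref{e:shapiro} and \eqref{e:actW} make $H_q(A,M)$ a left and $H^q(A,M)$ a right $\hH$-module. As in \cite{DJ} and \cite{LNZZ}, we now turn a resolution of the base algebra into a resolution of $\Lambda$.

\begin{theorem}\label{t:general}
Let $\cH$ be flat over $K$ and let $A\subseteq\Lambda$ be an admissible epsilon-Galois extension. There are first quadrant spectral sequences, natural in the $\Lambda$-bimodule $M$,
\begin{align*}
E^2_{p,q}=H_p^{par}(\cH,H_q(A,M))&\Rightarrow H_{p+q}(\Lambda,M),\\
E_2^{p,q}=H^p_{par}(\cH,H^q(A,M))&\Rightarrow H^{p+q}(\Lambda,M).
\end{align*}
\end{theorem}

\begin{proof}
Let $P_\bullet\to\tB$ be a projective resolution over $\hH$. By Proposition~\ref{p:key} and Lemma~\ref{l:flat}, $P_\bullet\ot_{\hH}W$ is a resolution of the bimodule $\Lambda$. Take a projective resolution $T_\bullet\to M$ and an injective resolution $M\to I^\bullet$ over $\Lambda^e$, and consider the double complexes
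\begin{align}
(P_p\ot_{\hH}W)\ot_{\Lambda^e}T_q&=P_p\ot_{\hH}(W\ot_{\Lambda^e}T_q),\notag\\
\Hom_{\Lambda^e}(P_p\ot_{\hH}W,I^q)&=\Hom_{\hH}(P_p,\Hom_{\Lambda^e}(W,I^q)).\label{e:double}
\end{align}
The left-hand sides show that the (co)homology in the $p$-direction is concentrated at $p=0$, where it is $\Lambda\ot_{\Lambda^e}T_q$, respectively $\Hom_{\Lambda^e}(\Lambda,I^q)$. So the total complexes compute $H_\bullet(\Lambda,M)$ and $H^\bullet(\Lambda,M)$. By \eqref{e:shapiro} and the projectivity of $P_p$, the (co)homology in the $q$-direction is $P_p\ot_{\hH}H_q(A,M)$, respectively $\Hom_{\hH}(P_p,H^q(A,M))$. The filtration by $p$ gives the required sequences.
\end{proof}

\begin{theorem}\label{t:main}
Let a Hopf $K$-algebra $\cH$ act on $A$ by a symmetric partial action. Assume that $\cH$ is flat over $K$, and that $S$ is bijective or $A$ is flat over $K$; these assumptions always hold if $K$ is a field. Then for every $A\#\cH$-bimodule $M$ there are natural first quadrant spectral sequences
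\begin{align*}
E^2_{p,q}=\Tor_p^{\hH}(\tB,H_q(A,M))&\Rightarrow H_{p+q}(A\#\cH,M),\\
E_2^{p,q}=\Ext^p_{\hH}(\tB,H^q(A,M))&\Rightarrow H^{p+q}(A\#\cH,M).
\end{align*}
If $S$ is bijective, then $\hH$ may be replaced by $\Hp$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:smash} and Lemma~\ref{l:adm}, Theorem~\ref{t:general} applies. The last assertion is Proposition~\ref{p:iso}.
\end{proof}

Here $[h]$ acts on $H_0(A,M)=M/[A,M]$ by $m\mapsto\gamma_{h_2}m\gamma_{S(h_1)}$, and on $M^A$ by $m\mapsto\gamma_{S(h_1)}m\gamma_{h_2}$. By Remark~\ref{r:compare}, the theorems of \cite{DJ} are the case where $\cH$ is cocommutative and projective. We make no claim when $S$ is not bijective and at the same time $A$ is not $K$-flat.

\begin{example}
Let $K$ be a field and $\pi$ a Hopf algebra map from $\cH$ onto a cosemisimple Hopf algebra with normalized integral $\int$. Then $h\cdot1=\int\pi(h)$ is a symmetric partial action on $K$, and $K\#\cH$ is the quantum homogeneous space $\Lambda=\{h:\pi(h_1)\ot h_2=1\ot h\}$. Both sequences collapse, so that $H_n(\Lambda,M)\cong H_n^{par}(\cH,M)$ and $H^n(\Lambda,M)\cong H^n_{par}(\cH,M)$.
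\end{example}

\begin{example}[Hopf--Galois extensions]\label{ex:HG}
If $\beta$ is bijective, then $\tau(h)=\beta^{-1}(1\ot h)$ satisfies (G1)--(G4) and $1_h=\varepsilon(h)1$. So $\hH$ acts through its quotient $\cD(K)=\cH=K\ot_{\tB}\hH$, where $K$ has the trivial action. For flat $\cH$, Lemma~\ref{l:flat} shows that $P_\bullet\ot_{\hH}\cH=K\ot_{\tB}P_\bullet$ is a projective resolution of $K$ over $\cH$. The second pages in Theorem~\ref{t:general} are then $\Tor_p^\cH(K,H_q(A,M))$ and $\Ext^p_\cH(K,H^q(A,M))$, as in \cite{St}.
\end{example}

\begin{example}[Epsilon-strong gradings]
Let $\Lambda$ be epsilon-strongly graded by a group $G$ \cite{NOP}, and let $A=\Lambda_1$. Thus there are $1_g\in\Lambda_{g^{-1}}\Lambda_g$ with $y1_g=y=1_{g^{-1}}y$ for $y\in\Lambda_g$. Choose $\tau(g)\in\Lambda_{g^{-1}}\ot_A\Lambda_g$ with product $1_g$. Then $1\ot_Ay=y\tau(k)$ for $y\in\Lambda_k$. Applying this to $g^{[2]}y\in\Lambda_{gk}$ gives $\tau(g)y=1_gy\tau(gk)=y\tau(gk)$. So the extension is epsilon-Galois over $KG$. It is admissible, since the $\tau(g)$ provide dual bases for the homogeneous components on both sides. We obtain spectral sequences with the same terms as those of \cite{Jer}.
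\end{example}

\begin{example}[Twisted partial crossed products]
Let $K$ be a field. By \cite[Section 5]{ABDP}, a crossed product $\Lambda$ by a symmetric twisted partial action of $\cH$ on $A$ is partially cleft. This means that $A$ is the algebra of coinvariants and that there are linear maps $\gamma,\gamma':\cH\to\Lambda$ with the following properties, where $f=\gamma*\gamma'$ and $\tilde f=\gamma'*\gamma$ are convolution products. The map $h\ot k\mapsto f(hk)$ is central in the convolution algebra $\Hom(\cH\ot\cH,A)$, we have $\tilde f(\cH)\subseteq\Lambda^A$ and $\gamma(1)=1$, and
\begin{align*}
\rho\gamma(h)&=\gamma(h_1)\ot h_2,&\rho\gamma'(h)&=\gamma'(h_2)\ot S(h_1),\\
y_0\tilde f(y_1)&=y,&\gamma(h)f(k)&=f(h_1k)\gamma(h_2),\\
\gamma'(k)\tilde f(h)&=\tilde f(hk_1)\gamma'(k_2),&\gamma(hk_1)\tilde f(k_2)&=f(h_1)\gamma(h_2k).
\end{align*}
Put $\tau(h)=\gamma'(h_1)\ot_A\gamma(h_2)$; then (G1), (G3) and (G4) are clear. Since $y_0\gamma'(y_1)\in A$, we have $\sigma\beta=\mathrm{id}$, and $\Lambda=A\gamma(\cH)$ is a direct summand of the left module $A\ot\cH$. Applying $\beta$ reduces (G2) to $\tilde f(h)y=y_0\tilde f(hy_1)$, which holds for $y\in A$.

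It remains to treat $y=\gamma(k)$. For fixed $k$ let $\phi(h)=\gamma(k_1)\gamma'(hk_2)$. Then $\rho\phi(h)=\phi(h_2)\ot S(h_1)$, whence $\phi(h)=a(h_2)\gamma(S(h_1))$ with $a(h)=\phi(h_2)\gamma'(S(h_1))$. Centrality gives $f(h_1)\ot h_2=f(h_2)\ot h_1$, so $\phi(h_1)f(h_2)=a(h_3)\gamma(S(h_1))f(h_2)=\phi(h)$. Therefore
\begin{align*}
\gamma(k_1)\tilde f(hk_2)&=\gamma(k_1)\gamma'(h_1k_2)f(h_2)\gamma(h_3k_3)=\gamma(k_1)\tilde f(hk_2)\tilde f(k_3)\\
&=f(k_1)\tilde f(h)\gamma(k_2)=\tilde f(h)\gamma(k).
\end{align*}
Hence Theorem~\ref{t:general} applies to all these crossed products.
\end{example}

\section{A projective resolution and cup products}\label{s:cup}

\underline{In this section} $K$ is a field, $A\subseteq\Lambda$ is epsilon-Galois, and $\Lambda$ is flat over $A$ on one side.

Following \cite[Section 6]{DJ}, we use the relative bar resolution: $P_{-1}=\tB$ and $P_p=P_{p-1}\ot_R\hH$, the differential being the alternating sum of the products of adjacent factors. It is contracted, up to signs, by $\xi\mapsto\xi\ot1$. Since $\tB$ and $\hH$ are projective right $R$-modules, induction shows that $P_p$ is $\hH$-projective for $p\ge0$.

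For an element $x$ of a right $\hH$-module and $\bk=k^1\ot\dots\ot k^p\in\cH^{\ot p}$, write $x\tl\bk=x\,\theta([k^1]\cdots[k^p])$. Denote the coproduct of $\bk$ in $\cH^{\ot p}$ by $\bk_1\ot\bk_2$. Define $\pi(\bh)\in P_p$, for $\bh\in\cH^{\ot p}$, by
\[
\pi(\,)=1\ot1,\qquad\pi(\bh,k)=(\pi(\bh)\tl k)\ot1 .
\]
These elements generate $P_p$, because $\hH$ is spanned by the sets $\theta[k]R$. So a cochain
\[
F\in C^p_{par}(\cH,X):=\Hom_{\hH}(P_p,X)
\]
is determined by the linear map $\cH^{\ot p}\to X$, $\bh\mapsto F(\bh):=F(\pi(\bh))$.

Let $W_p=\Lambda^{\ot_A(p+2)}$ be the bar resolution of $\Lambda$ relative to $A$. Define $w(\bh)\in(W_p)^A$ by the same recursion: $w(\,)=1\ot_A1$ and $w(\bh,k)=(w(\bh)\tl k)\ot_A1$. Let $\nabla:W_{p+p'}\to W_p\ot_\Lambda W_{p'}$ be the deconcatenation
\[
x^0\ot\dots\ot x^{p+p'+1}\mapsto(x^0\ot\dots\ot x^p\ot1)\ot_\Lambda(1\ot x^{p+1}\ot\dots\ot x^{p+p'+1}).
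\]

\begin{lemma}\label{l:bar}
There is an isomorphism of complexes of bimodules $P_\bullet\ot_{\hH}W\cong W_\bullet$ which takes $\pi(\bh)\ot(1\ot_A1)$ to $w(\bh)$. For $\bh\in\cH^{\ot p}$ and $\bk\in\cH^{\ot p'}$,
\begin{equation}\label{e:diag}
\nabla w(\bh,\bk)=(w(\bh)\tl\bk_1)\ot_\Lambda w(\bk_2).
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{p:key} gives bimodule isomorphisms, natural in $X$,
\[
(X\ot_R\hH)\ot_{\hH}W=(\Lambda\ot_{\tB}X)\ot_A\Lambda\cong(X\ot_{\hH}W)\ot_A\Lambda,
\]
taking $(\xi\ot1)\ot(x\ot_Ay)$ to $(\xi\ot(x\ot_A1))\ot_Ay$. Under them the action $X\ot_R\hH\to X$ corresponds to the right action of $\Lambda$ on $X\ot_{\hH}W$. Iterating from $\tB\ot_{\hH}W=\Lambda$, we get isomorphisms $P_p\ot_{\hH}W\cong W_p$. They respect the last face by the preceding sentence and the others by naturality, and they match the two recursions.

For $p'=0$, \eqref{e:diag} holds since the last factor of $w(\bh)$ is $1$. The inductive step follows from Lemma~\ref{l:MU}(i), as $\nabla$ commutes with $-\tl k$ and with $-\ot_A1$.
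\end{proof}

\begin{theorem}\label{t:cup}
The cohomological spectral sequence of Theorem~\ref{t:general}, formed with the above resolution, has $E_1^{p,q}(M)=C^p_{par}(\cH,H^q(A,M))$ and is multiplicative. That is, there are natural, associative and unital pairings
\[
E_r^{p,q}(M)\ot E_r^{p',q'}(N)\to E_r^{p+p',q+q'}(M\ot_\Lambda N)\qquad(r\ge1),
\]
which satisfy the Leibniz rule, each of which induces the next, and which converge to the cup product of $H^\bullet(\Lambda,-)$. On the first page
\begin{equation}\label{e:cup}
(F\cdot G)(\bh,\bk)=(-1)^{pq'}\,(F(\bh)\tl\bk_1)\smile G(\bk_2),
\end{equation}
where $\smile$ is the cup product of $H^\bullet(A,-)$ followed by the map induced by $M\ot_AN\to M\ot_\Lambda N$.
\end{theorem}

\begin{proof}
Let $\Gamma=A\oplus\Lambda$ with the product $(a,x)(a',x')=(aa',ax'+xa'+xx')$. The map $(a,x)\mapsto(a,a+x)$ is an algebra isomorphism $\Gamma\cong A\times\Lambda$, so $\Lambda$ is a projective $\Gamma$-module on both sides. Hence the bar complex $L_n=\Lambda\ot\Gamma^{\ot n}\ot\Lambda$ is a free resolution of $\Lambda\ot_\Gamma\Lambda=\Lambda$. Its projection to the bar resolution of $\Lambda$ commutes with the deconcatenation $\nabla:L\to L\ot_\Lambda L$. So $\Hom_{\Lambda^e}(L,-)$, with the differential $f\mapsto fd$ and the product $(f\ot g)\nabla$, computes $H^\bullet(\Lambda,-)$ with its cup product.

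Write $L=\bigoplus_pL^{(p)}$, where $L^{(p)}$ is spanned by the tensors with exactly $p$ inner factors in the summand $\Lambda$ of $\Gamma$ and the other inner factors in $A$. Then $d=d'+d''$, where $d'$ collects the products of two adjacent factors from $\Lambda$ and lowers $p$ by one, while $d''$ preserves $p$. The map $\nabla$ preserves the total value of $p$. Therefore the subcomplexes $\Hom_{\Lambda^e}(\bigoplus_{i\ge p}L^{(i)},-)$ form a multiplicative filtration, finite in each degree, and its spectral sequence has pairings with the stated formal properties.

Up to a shift by $p$ and signs, $(L^{(p)},d'')$ is $\Lambda\ot_AQ\ot_A\Lambda\ot_A\dots\ot_AQ\ot_A\Lambda$, with $p+1$ copies of the bar resolution $Q$ of $A$. By one-sided flatness it is a free resolution of $W_p$. In the same way $L^{(p)}\ot_\Lambda L^{(p')}$ resolves $W_p\ot_\Lambda W_{p'}$. The augmentations form a chain map $L\to W_\bullet$, and both filtered maps
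\[
\Hom_{\Lambda^e}(L,M)\to\Tot\Hom_{\Lambda^e}(L,I^\bullet)\leftarrow\Tot\Hom_{\Lambda^e}(W_\bullet,I^\bullet)
\]
are isomorphisms on $E_1^{p,q}=\Ext^q_{\Lambda^e}(W_p,M)$. By Lemma~\ref{l:bar}, the last complex is \eqref{e:double}. Under this identification, $F(\bh)$ is the pull-back of $F\in\Ext^q_{\Lambda^e}(W_p,M)$ along $w(\bh)\in(W_p)^A=\Hom_{\Lambda^e}(W,W_p)$.

It remains to prove \eqref{e:cup}. Lift each $m\in(W_p)^A$, linearly in $m$, to a bimodule map $\lambda_m:L^{(0)}\to L^{(p)}$ of degree $p$ commuting with $d''$. Consider two maps $L^{(0)}\to L^{(p)}\ot_\Lambda L^{(p')}$. The first is the relevant component of $\nabla\lambda_{w(\bh,\bk)}$. The second is $\nabla$ followed by
\[
x\ot y\mapsto(-1)^{p\deg y}\,\lambda_{w(\bh)\tl\bk_1}(x)\ot\lambda_{w(\bk_2)}(y).
\]
Both commute with the differentials, and by \eqref{e:diag} they lift the same map $W\to W_p\ot_\Lambda W_{p'}$. So they are homotopic. Composing them with the tensor product of cocycles representing $F$ and $G$ gives \eqref{e:cup}.
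\end{proof}

In the situation of Example~\ref{ex:HG}, formula \eqref{e:cup} is the usual cup product on the bar complex computing $\Ext_\cH^\bullet(K,-)$.

\section{Necessity of the hypotheses}\label{s:sharp}

\begin{example}[Symmetry cannot be omitted]
Let $K$ be a field of characteristic different from $2$, let $\cH$ be the group algebra of $\{1,g\}$, and let $A$ be the algebra of upper triangular $2\times2$ matrices. Then $g\cdot a=E_{22}a=a_{22}E_{22}$ defines a partial action, which is not symmetric. An $A$-module $X$ becomes a module over $\Lambda=A\#\cH$ if $\gamma_g$ acts by an involution on $E_{22}X$ and by zero on $E_{11}X$.

Let $Y=Ky_1\oplus Ky_2$ be the column module, with $\gamma_gy_2=-y_2$. Let $X=Kx$ with $E_{22}x=\gamma_gx=x$. Over $A$, the module $Y$ is injective and $\Hom_A(X,Y)=0$. So $M=\Hom_K(X,Y)$ has $H^q(A,M)=\Ext_A^q(X,Y)=0$ for all $q$. On the other hand, putting $E_{12}x=y_1$ on $Y\oplus Kx$ gives an extension of $\Lambda$-modules. It does not split, since the fixed vectors of $\gamma_g$ form the line $Kx$. Thus $H^1(\Lambda,M)\ne0$, and no spectral sequence whose terms are additive functors of the $H^q(A,M)$ can converge to $H^\bullet(\Lambda,M)$. The dual bimodule $M^*$ gives the same conclusion for homology.
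\end{example}

\begin{example}[Flatness of $\cH$ cannot be omitted]
Let $\Bbbk$ be a field, $K=\Bbbk[t]$, and $\cH=K[x]/(tx)$ with $x$ primitive. Relation (PR2) with $k=x$ reads $[hx]=[h][x]$, so $\hH=\Hp=\cH$ and $\tB=K$. Let $\cH$ act trivially on $A=K/(t)$. Then $A\#\cH=\Bbbk[x]$, whose Hochschild (co)homology vanishes above degree one. For $M=\Bbbk[x]/(x)$, the (co)homology of $A$ is $\Bbbk$, concentrated in degree zero. But $K$ has a periodic free resolution over $\cH$ with differentials $x,t,x,t,\dots$, so $\Tor_p^\cH(K,\Bbbk)$ and $\Ext^p_\cH(K,\Bbbk)$ are non-zero for all $p$. Hence neither spectral sequence exists.
\end{example}

We finish by showing that $\hH$ cannot be replaced by $\Hp$ in general. \underline{From now on} $K$ is a field and $\cH$ is Takeuchi's free Hopf algebra on the $2\times2$ matrix coalgebra \cite{Ta}. It has generators $x^r_{ij}$ ($r\ge0$; $i,j\in\{1,2\}$) and defining relations
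\begin{equation}\label{e:free}
\sum_kx^r_{ik}x^{r+1}_{jk}=\delta_{ij}=\sum_kx^{r+1}_{ki}x^r_{kj},
\end{equation}
with $\Delta(x^r_{ij})=\sum_kx^r_{ik}\ot x^r_{kj}$, $\varepsilon(x^r_{ij})=\delta_{ij}$ and $S(x^r_{ij})=x^{r+1}_{ji}$.

We shall make $\cH$ act on the endomorphisms of an object of the category $\mathcal M$ of pairs $(N,C)$, where $N$ is a vector space and $C$ is a cochain complex of vector spaces. Let $D^jN$ be the complex $N\xrightarrow{\mathrm{id}}N$ in degrees $j,j+1$. For $k\ge0$ put
\[
F_{2k}(N,C)=(0,D^{k-1}N),\qquad F_{2k+1}(N,C)=(C^k,0).
\]
These functors are exact and preserve direct sums. Since $\Hom(D^kN,C)=\Hom(N,C^k)$ and $\Hom(C,D^{k-1}N)=\Hom(C^k,N)$, each $F_{r+1}$ is left adjoint to $F_r$. Let
\[
V_r=V_r^1\oplus V_r^2\oplus V_r^3,\qquad V_r^1=V_r^2=\mathrm{Id},\quad V_r^3=F_r .
\]
Denote by $\eta^\alpha:\mathrm{Id}\to V_r^\alpha V_{r+1}^\alpha$ and $\zeta^\alpha:V_{r+1}^\alpha V_r^\alpha\to\mathrm{Id}$ the units and counits, which are identities for $\alpha=1,2$. Their sums $\eta,\zeta$ make $V_{r+1}$ left adjoint to $V_r$.

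The proof of the next lemma adapts Bergman's diamond lemma \cite{Be}, which Nichols \cite{Ni} applied to $\cH$ itself.

\begin{lemma}\label{l:X}
Every object $Z$ of $\mathcal M$ is a direct summand of an object $X$ endowed with maps $u_{r,i}:V_rX\to X$ ($r\ge0$; $i=1,2$) such that, if $v_{r,j}:X\to V_rX$ is the adjoint of $u_{r+1,j}$, then
\begin{equation}\label{e:uv}
u_{r,i}v_{r,j}=\delta_{ij}\,\mathrm{id},\qquad\sum_iv_{r,i}u_{r,i}=\mathrm{id}.
\end{equation}
\end{lemma}

\begin{proof}
To each letter $\ell=(r,i,\alpha)$ attach the functor $V_\ell=V_r^\alpha$, and to each word $w=\ell_1\cdots\ell_n$ the composite $V_w=V_{\ell_1}\cdots V_{\ell_n}$. Put $\mathbb T=\bigoplus_wV_w$ and identify $w$ with the inclusion $V_w\to\mathbb T$; the empty word is $\emptyset$. Natural transformations into $\mathbb T$ can be multiplied by concatenation. Consider the relations
\begin{align*}
I^r_{ij}&=\sum_\alpha\big((r,i,\alpha)(r+1,j,\alpha)\big)\circ\eta^\alpha-\delta_{ij}\,\emptyset\ :\ \mathrm{Id}\to\mathbb T,\\
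J^r_{\alpha\beta}&=\sum_i(r+1,i,\alpha)(r,i,\beta)-\delta_{\alpha\beta}\,\emptyset\circ\zeta^\alpha\ :\ V_{r+1}^\alpha V_r^\beta\to\mathbb T .
\end{align*}
A \emph{multiple} is a product $w'\varrho w''$ of a relation $\varrho$ with two words, evaluated at $Z$. Let $\mathcal R\subseteq\mathbb TZ$ be the sum of the images of all multiples, and let $X=\mathbb TZ/\mathcal R$. Prefixing the letters $(r,i,\alpha)$ induces $u_{r,i}$. The relations $I$ give the first equality of \eqref{e:uv}. The relations $J$ give $\sum_iu_{r+1,i}V_{r+1}(u_{r,i})=\zeta$, which is the adjoint of the second.

Let $\bar r\in\{1,2\}$ be congruent to $r$ modulo $2$. Order the letters $(r,i,\alpha)$ first by $r$, then by $i$ with $\bar r$ the smallest, then by $\alpha$ with $\bar r$ the largest. Order the words by length and then lexicographically. This is a well-order compatible with concatenation. The leading words of $I^r_{ij}$ and $J^r_{\alpha\beta}$ are
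\[
(r,i,\bar r)(r+1,j,\bar r)\quad\text{and}\quad(r+1,\bar r,\alpha)(r,\bar r,\beta),
\]
and the corresponding components are identity maps. So a multiple with leading word $w$ is the inclusion of $V_wZ$ plus a map into the summands indexed by smaller words.

We claim that the difference of two multiples with the same leading word $w$ maps into the sum of the images of multiples with smaller leading words. If the two relations occupy disjoint places in $w$, this follows by expanding the product which contains both of them. Since $\bar r\neq\overline{r+1}$, the only overlaps are
\[
(r,i,\bar r)(r+1,\bar r,\bar r)(r,\bar r,\beta)\quad\text{and}\quad(r+1,\bar r,\alpha)(r,\bar r,\bar r)(r+1,j,\bar r).
\]
The triangle identities of the adjunctions give
\begin{align*}
\sum_jI^r_{ij}\,(r,j,\beta)&=\sum_\alpha\big((r,i,\alpha)\,J^r_{\alpha\beta}\big)\circ\eta^\alpha V_r^\beta,\\
\sum_\beta\big(J^r_{\alpha\beta}\,(r+1,j,\beta)\big)\circ V^\alpha_{r+1}\eta^\beta&=\sum_i(r+1,i,\alpha)\,I^r_{ij}.
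\end{align*}
In each equality, the two terms with summation index $\bar r$ are the multiples to be compared, and the other terms factor through multiples with smaller leading words. This proves the claim.

Choose one multiple for each word that is the leading word of some multiple. By the claim and induction on the well-order, their images span $\mathcal R$. Together with the inclusions of the remaining $V_wZ$, they form a unitriangular, hence bijective, endomorphism of $\mathbb TZ$. So $X$ is the direct sum of the remaining $V_wZ$, and one of these is $V_\emptyset Z=Z$.
\end{proof}

\begin{theorem}\label{t:counter}
There is a symmetric partial action of $\cH$ on an algebra $A$ such that, for $\Lambda=A\#\cH$ and the actions of $\Hp$ given by $\theta$,
\[
\tB\ot_{\Hp}H_0(A,-)\not\cong H_0(\Lambda,-),\qquad\Hom_{\Hp}(\tB,H^0(A,-))\not\cong H^0(\Lambda,-)
\]
as functors on $\Lambda$-bimodules. Hence both assertions of Theorem~\ref{t:main} fail for this action if $\hH$ is replaced by $\Hp$.
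\end{theorem}

\begin{proof}
\emph{The partial action.} Apply Lemma~\ref{l:X} to $Z=(0,K)$, with $K$ in degree $0$. On $E=\End(X)$ put $x^r_{ij}\cdot f=u_{r,i}V_r(f)v_{r,j}$. By \eqref{e:uv}, these are the matrix entries of $V_r(f)$ under an isomorphism $V_rX\cong X\oplus X$, and
\[
u_{r+1,j}V_{r+1}(f)=\sum_k(x^{r+1}_{jk}\cdot f)u_{r+1,k},\qquad V_r(f)v_{r,j}=\sum_kv_{r,k}(x^r_{kj}\cdot f).
\]
The adjoints of these equalities are
\[
v_{r,j}f=\sum_kV_r(x^{r+1}_{jk}\cdot f)v_{r,k},\qquad fu_{r+1,j}=\sum_ku_{r+1,k}V_{r+1}(x^r_{kj}\cdot f).
\]
Composing the first with $u_{r,i}$ and the second with $v_{r+1,i}$ verifies \eqref{e:free}. As the $V_r$ are functors, $E$ is an $\cH$-module algebra. Let $e\in E$ be the projection of $X=(N,C)$ onto $(N,0)$. It is a central idempotent, so $h\ot a\mapsto e(h\cdot a)$ is a symmetric partial action on $A=eE$, and $\Lambda=e(E\#\cH)e$.

Let $\mathcal J\subseteq E$ consist of the maps which factor through a finite direct sum of copies of $Z$. Then $e\mathcal J=0$. Since $V_rZ=Z\oplus Z$ for $r\ge2$, the space $\mathcal J$ is stable under $S^2(\cH)$, the subalgebra generated by the $x^r_{ij}$ with $r\ge2$. Let $z\in\mathcal J$ be a projection onto $Z$. As $F_1Z=(K,0)$, the vector space component of $V_1(z)$ is non-zero, so $a=e(x^1_{j_0l_0}\cdot z)\ne0$ for some $j_0,l_0$. As $a$ is a direct summand of $V_0(a)$, there are $i_0,k_0$ with
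\begin{equation}\label{e:nonzero}
e(x^0_{i_0k_0}\cdot a)\ne0 .
\end{equation}

\emph{A cocycle.} Consider linear maps $c:\cH\to E$ with $c(hk)=h\cdot c(k)+c(h)\varepsilon(k)$. By \eqref{e:free}, such a map can be given arbitrary values on the generators, subject to
\[
c(x^r_{ij})=-\sum_kx^r_{ik}\cdot c(x^{r+1}_{jk}),\qquad c(x^{r+1}_{ji})=-\sum_kx^{r+1}_{ki}\cdot c(x^r_{kj}).
\]
For each $r$ these two systems are equivalent, again by \eqref{e:free}. So the values $c(x^2_{kl})$ can be chosen freely and determine $c$. Take $c(x^2_{k_0l_0})=z$ and the other three values zero. Then
\[
c(S^2(\cH))\subseteq\mathcal J,\qquad c(x^1_{j_0k})=-\delta_{kk_0}\,x^1_{j_0l_0}\cdot z .
\]
The cocycle identity shows that $E\oplus E$ is an $E\#\cH$-module, with $E$ acting by left multiplication and
\[
h(f,g)=\big(h\cdot f+(h_1\cdot g)c(h_2),\ h\cdot g\big).
\]
So $\Lambda$ acts on $e(E\oplus E)=A\oplus A$ by triangular matrices. Since $c(h)=-h_1\cdot c(S(h_2))$, the off-diagonal entry of $\gamma_h$ is
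\[
g\mapsto-e\big(h_1\cdot(g\,c(S(h_2)))\big),\qquad g\in A .
\]
It vanishes for $h\in S(\cH)$, because $A\mathcal J=0$. For $h=x^0_{i_0j_0}$ it takes $g=e$ to the non-zero element \eqref{e:nonzero}.

\emph{Conclusion.} Let $M=\End_K(A\oplus A)$ and let $m\in M$ be the projection onto the first summand. We have shown that $m$ commutes with $A$ and with all $\gamma_{S(h)}$, but that $m\notin M^\Lambda$. The map $\tB\to M^A$, $b\mapsto m\iota(b)$, is $\Hp$-linear, since $\gamma_{S(h_1)}m\iota(b)\gamma_{h_2}=m\iota(b\tl h)$. So it defines a bimodule map from $Y=\tB\ot_{\Hp}W$ to $M$ which takes $y=1\ot(1\ot_A1)$ to $m$. Hence $y\notin Y^\Lambda$, and the surjection $Y\to\tB\ot_{\hH}W=\Lambda$, which takes $y$ to $1$, is not injective. A surjective bimodule endomorphism of $\Lambda$ is multiplication by a central unit, so $Y\not\cong\Lambda$. The two left-hand functors in the statement are $Y\ot_{\Lambda^e}-$ and $\Hom_{\Lambda^e}(Y,-)$, and each of them determines the bimodule $Y$ up to isomorphism.
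\end{proof}

\end{document}
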